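\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\fBr}{\widehat{\mathrm{Br}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem*{exam*}{Example}

\title{\bf K3 spectra from a logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A short proof is given of Szymik's theorem that the formal Brauer group
of a polarised K3 surface of finite height is Landweber exact when the
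base is flat over the moduli stack. The necessary regular sequence is
found by taking the logarithmic derivative of the cochain identity which
defines the $p$-series. Nothing is assumed about the height strata, and
no use is made of Witt vectors, Dieudonn\'e modules, or crystalline or
de Rham cohomology.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Formal groups are the means by which algebraic geometry supplies stable
homotopy theory with spectra. By Landweber's theorem~\cite{Landweber}, a
formal group comes from a ring spectrum as soon as, for each prime~$p$,
the coefficients $p,v_1,v_2,\dots$ of its $p$-series form a regular
sequence. For the formal group of a family of varieties this is a
question of transversality on the base. In the case of elliptic curves it
is answered by Igusa's theorem~\cite{Igusa} that the Hasse invariant has
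simple zeros.

The corresponding spectra for K3 surfaces and their formal Brauer groups
were constructed by Szymik~\cite{Szymik}, who traces the idea to Hopkins
and Morava; see~\cite{Propp} for explicit examples. His proof reduces the
problem to the smoothness and the dimensions of the strata of finite
height in the moduli stack, and quotes these from~\cite{GK:Stratification}
and~\cite{Ogus}. That is where the work is done. Van der Geer and Katsura
use the Dieudonn\'e module of the formal Brauer group to express the
height in Witt vector cohomology, pass from there to the sheaves
$B_n\Omega^1$ and $Z_n\Omega^1$ of higher exact and closed forms, and
describe the tangent spaces of the strata by the cohomology of those.
Ogus works with crystalline cohomology. Another approach, due to Ekedahl
and van der Geer~\cite{EG}, compares strata in a space of flags on de
Rham cohomology with Schubert cells. In the unpolarised case there is
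also the crystalline theorem of Nygaard and Ogus that deformations of the
surface map smoothly to deformations of its formal Brauer group,
see~\cite[(3.21)]{NO} and the summary in~\cite{Yu}.

This note proves Szymik's theorem, transversality included, without
translating the $p$-series into any other theory. A co-ordinate on the
formal Brauer group is given by a multiplicative \v Cech $2$-cocycle
$\alpha(T)=1+aT+\dots$, and the $p$-series is defined by an equation
\[
  \alpha(T)^p=\alpha([p](T))\cdot\delta\beta(T).
\]
In characteristic~$p$ the logarithmic derivative kills the left hand
side. What remains expresses the differentials of the~$v_i$ in terms of
the coefficients~$\theta_i$ of~$T^{p^i}$ in~$\dd\beta/\beta$, and it also
shows that these are linearly independent below the height.

Two ideas in the argument are borrowed. Prolonging a linear relation by
the inverse Cartier operator until it contradicts the finiteness of the
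height is a device of van der Geer and Katsura,
see~\cite[Proposition~2.2]{GK:Heights}. Their work is the closest to the
present one, and the~$\theta_i$ take the place of their image of
$\H^1(B_n\Omega^1)$ in~$\H^1(\Omega^1)$. The principle that the
obstruction to deforming a $p$-torsion class is the product of its
logarithmic derivative with the Kodaira-Spencer class can be found
in~\cite[Section~3]{Bragg}. The simplification comes from applying both
directly to the cochain~$\beta(T)$, which deals with all the~$v_i$ and
the polarisation at once.

Section~2 collects the standard facts about K3 surfaces and differentials
that will be used. Section~3 contains the calculation, which ends in
Proposition~\ref{prop:independent}. Szymik's theorem is stated and
deduced in Section~4 as Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{K3 surfaces}

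This section sets up the geometry. Heights play no part in it.

\subsection{Moduli}\label{subsec:moduli}

A K3 surface over a field is a smooth, proper, geometrically connected
surface with trivial canonical bundle and $\H^1(\O)=0$. By Serre duality,
$\H^2(\O)$ has dimension~$1$. Polarised K3 surfaces of degree~$2d$ form a
separated Deligne-Mumford stack~$\M_{2d}$, which is smooth of relative
dimension~$19$ over~$\ZZ[1/2d]$, see~\cite{Rizov}. Fix an \'etale
surjection
\[
  U\longrightarrow\M_{2d}
\]
from a scheme over which the universal polarisation is given by a
relatively ample line bundle.

The following notation will be in force until the end of Section~3. Let
$k$ be an algebraically closed field of characteristic~$p>0$ not
dividing~$2d$, and let $(A,\m)$ be the local ring of $U\otimes k$ at a
$k$-rational point. This is a regular local ring. Let~$Y$ be the
universal surface over~$A$, with closed fibre~$Y_0$ and polarisation~$L$
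on~$Y_0$. Write~$\Omega$ for the cotangent sheaf of~$Y_0$ and~$\Theta$
for its dual.

All cochains are \v Cech cochains for a fixed finite affine open cover
of~$Y$, or for its restriction to~$Y_0$, on which we may assume that~$L$
is trivialised. The coboundary is written~$\delta$, both for additive and
for multiplicative cochains. The logarithmic derivatives of the
transition functions of~$L$ form a $1$-cocycle~$\lambda$, whose class
$[\lambda]\in\H^1(Y_0,\Omega)$ is the first Chern class of~$L$.

\subsection{First order deformations}

Put $\widetilde\Omega=\Omega^1_{Y/k}\otimes_Ak$, and let
$\DD\colon\O_Y\rightarrow\widetilde\Omega$ be the universal derivation
followed by reduction modulo~$\m$. As~$Y$ is smooth over~$A$, there is an
exact sequence
\begin{equation}\label{eq:conormal}
  0\longrightarrow\O_{Y_0}\otimes_k\m/\m^2
  \longrightarrow\widetilde\Omega
  \longrightarrow\Omega\longrightarrow0.
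\end{equation}
The first map sends $f\otimes v$ to $f\,\DD v$, and the second sends
$\DD f$ to the differential~$\dd f$ of the restriction of~$f$ to~$Y_0$.
Let
\[
  \kappa\colon\H^1(Y_0,\Omega)\longrightarrow
  \H^2(Y_0,\O)\otimes_k\m/\m^2
\]
be the connecting homomorphism.

\begin{lemm}\label{lem:kernel}
  The kernel of~$\kappa$ is contained in $k\cdot[\lambda]$.
\end{lemm}

\begin{proof}
  The pushout of~\eqref{eq:conormal} along a tangent vector
  $\tau\colon\m/\m^2\rightarrow k$ is the extension which defines the
  Kodaira-Spencer class $\xi\in\H^1(Y_0,\Theta)$ of~$\tau$. Hence
  $(1\otimes\tau)\kappa$ is, up to sign, the cup product with~$\xi$.

  The bundle~$L$ extends to the first order deformation given by a
  class~$\xi$ if and only if $\xi\cup[\lambda]=0$,
  see~\cite[Theorem~3.3.11]{Sernesi}. Since~$U$ is \'etale
  over~$\M_{2d}$, every such~$\xi$ comes from a tangent vector. An
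  element of the kernel of~$\kappa$ is therefore orthogonal to all~$\xi$
  which are orthogonal to~$[\lambda]$. The pairing
  \[
    \H^1(Y_0,\Theta)\times\H^1(Y_0,\Omega)\longrightarrow\H^2(Y_0,\O)
  \]
  is perfect by Serre duality, so that element is a multiple
  of~$[\lambda]$.
\end{proof}

\subsection{Differentials in characteristic $p$}\label{subsec:Cartier}

Two elementary parts of Cartier's theorem~\cite[Theorem~7.2]{Katz} will
be needed for a smooth $k$-algebra~$B$. First, an element~$f$ with
$\dd f=0$ is a $p$-th power. Second, there is an additive map
\[
  \gamma\colon\Omega^1_{B/k}\longrightarrow\Omega^1_{B/k}/\dd B,
  \qquad
  \gamma(f\,\dd g)\equiv f^pg^{p-1}\dd g,
\]
the inverse Cartier operator. Here and below, $\equiv$ between forms
means equality modulo exact forms. The map~$\gamma$ is natural in~$B$, so
that on cochains it commutes with~$\delta$. The formula gives
$\gamma(\dd g/g)\equiv\dd g/g$ for a unit~$g$, and in particular
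$\gamma(\lambda)\equiv\lambda$. Here is the version for power series,
which are always differentiated coefficient by coefficient.

\begin{lemm}\label{lem:gamma}
  If $f\in1+TB[\![T]\!]$ and $\dd f/f=\sum_n\eta_nT^n$, then
  $\gamma(\eta_n)\equiv\eta_{pn}$ for all~$n\geqslant1$.
\end{lemm}

\begin{proof}
  The series~$f$ is a convergent product of factors $1-gT^r$, and the
  logarithmic derivative turns products into sums. So we may assume that
  $f=1-gT^r$. Then
  \[
    \dd f/f=-\sum_{j\geqslant1}g^{j-1}\dd g\;T^{rj}.
  \]
  If $n=rj$, the claim is $\gamma(g^{j-1}\dd g)\equiv g^{pj-1}\dd g$,
  which holds by definition. If~$r$ does not divide~$n$, then
  $\eta_n=0$, and~$\eta_{pn}$ is either zero or equal to
  $-g^{j-1}\dd g$ with $rj=pn$. In the latter case~$j$ is prime to~$p$,
  so this form is exact.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

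\section{Formal Brauer groups}

In this section the coefficients of the $p$-series are computed to first
order on the moduli stack.

\subsection{Cocycles and heights}

Let~$X$ be a K3 surface over a noetherian local ring~$R$. Its formal
Brauer group sends a nilpotent $R$-algebra~$N$ (without unit) to the
kernel of the split surjection from
$\H^2_{\mathrm{et}}(X_{R\oplus N},\GG_m)$ to
$\H^2_{\mathrm{et}}(X,\GG_m)$, that is, to
\[
  \fBr_X(N)=\H^2_{\mathrm{et}}(X,1+\O_X\otimes_RN).
\]
By the theorem of Artin and Mazur~\cite{AM}, this is a smooth
$1$-dimensional formal group with Lie algebra $\H^2(X,\O_X)$, and it is
compatible with base change; see also~\cite{Stienstra} for this form of
the definition. The powers of~$N$ filter the sheaf $1+\O_X\otimes_RN$
with quasi-coherent quotients. Its cohomology is therefore computed by
the \v Cech complex of any affine open cover.

As~$R$ is local, there is a co-ordinate, in other words a natural
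bijection $N\cong\fBr_X(N)$ of pointed sets. It turns multiplication
by~$p$ into a power series $[p](T)$. Let~$v_i\in R$ be the coefficient
of~$T^{p^i}$ in this series, so that $v_0=p$. In residue
characteristic~$p$, the closed fibre has finite {\it height}~$h$ if the
reduction of $[p](T)$ to the residue field begins with a non-zero
multiple of~$T^{p^h}$.

Now return to the surface~$Y$ over~$A$. Choose a co-ordinate, assume
that~$Y_0$ has finite height $h\geqslant2$, and put $q=p^h$. From here on
all series are taken modulo~$T^{q+1}$. The element~$T$ of
$N=TA[T]/(T^{q+1})$ corresponds to a class in~$\fBr_Y(N)$, which we
represent by a $2$-cocycle
\[
  \alpha(T)=1+aT+\dots.
\]
The class of the additive cocycle~$a$ generates the Lie algebra, so it
restricts to a basis~$[a]$ of $\H^2(Y_0,\O)$. The element $[p](T)$ of~$N$
is represented by~$\alpha(T)^p$, by the definition of the $p$-series, and
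also by $\alpha([p](T))$, by naturality. Thus there is a
$1$-cochain~$\beta$ with values in $1+\O_Y\otimes_AN$ such that
\begin{equation}\label{eq:beta}
  \alpha(T)^p=\alpha([p](T))\cdot\delta\beta.
\end{equation}

\begin{lemm}\label{lem:b}
  The cochain~$\beta$ can be chosen so that its restriction to~$Y_0$ has
  the form $1+bT^p+\dots$, with $\delta b=a^p$.
\end{lemm}

\begin{proof}
  As $h\geqslant2$, equation~\eqref{eq:beta} gives
  $\delta\beta=1+a^pT^p+\dots$ on~$Y_0$. Suppose that~$\beta$ restricts
  to $1+bT^n+\dots$ with $1\leqslant n<p$. Then $\delta b=0$, and
  $b=\delta e$ for some~$e$ because $\H^1(Y_0,\O)=0$. Lift~$e$ to a
  cochain on~$Y$ and divide~$\beta$ by $\delta(1+eT^n)$. This
  preserves~\eqref{eq:beta} and replaces~$n$ by~$n+1$. Once $n=p$, the
  coefficient of~$T^p$ gives $\delta b=a^p$.
\end{proof}

\subsection{The logarithmic derivative}

Fix~$\beta$ as in Lemma~\ref{lem:b}. For $1\leqslant i\leqslant h$, let
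$\widetilde\theta_i$ be the coefficient of~$T^{p^i}$ in $\DD\beta/\beta$.
This is a $1$-cochain with values in~$\widetilde\Omega$. Let~$\theta_i$
be its image in~$\Omega$. Lemmas~\ref{lem:b} and~\ref{lem:gamma} give
\begin{equation}\label{eq:chain}
  \theta_1=\dd b
  \qquad\text{and}\qquad
  \gamma(\theta_i)\equiv\theta_{i+1}\quad\text{for }1\leqslant i<h.
\end{equation}

\begin{lemm}\label{lem:key}
  For $1\leqslant i\leqslant h$, one has
  $\delta\widetilde\theta_i=-\DD(v_ia)$.
\end{lemm}

\begin{proof}
  Write $P=[p](T)$. This series is divisible by~$T$, and modulo~$\m$ it
  is divisible by~$T^q$. By the latter, it annihilates every multiple
  of~$T$ in $\widetilde\Omega[T]/(T^{q+1})$. Writing
  $\alpha(P)=1+aP+GP^2$, we find
  \[
    \DD(GP^2)=P\cdot(P\,\DD G+2G\,\DD P)=0,
  \]
  so that $\DD(\alpha(P))=\DD(aP)$. This is a multiple of~$T$, and
  $\alpha(P)$ is~$1$ modulo~$P$, so division by~$\alpha(P)$ does not
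  change it. The logarithmic derivative of~\eqref{eq:beta} therefore
  reads
  \[
    0=\DD(aP)+\delta(\DD\beta/\beta).
  \]
  Now take the coefficient of~$T^{p^i}$.
\end{proof}

Let $\bar v_i\in k$ be the residue of~$v_i$. It is zero for $i<h$ and
non-zero for $i=h$. The image in~$\Omega$ of the formula in
Lemma~\ref{lem:key} is
\begin{equation}\label{eq:delta}
  \delta\theta_i=-\bar v_i\,\dd a
  \qquad\text{for }1\leqslant i\leqslant h.
\end{equation}
In particular, $\theta_1,\dots,\theta_{h-1}$ are cocycles. For these the
lemma says that $\delta\widetilde\theta_i=-a\,\DD v_i$, which by the
definition of the connecting homomorphism means that
\begin{equation}\label{eq:kappa}
  \kappa[\theta_i]=-[a]\otimes v_i
  \qquad\text{for }1\leqslant i<h.
\end{equation}

\subsection{Linear independence}

The next lemma takes place entirely on the closed fibre.

\begin{lemm}\label{lem:independent}
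  The classes of $\theta_1,\dots,\theta_{h-1}$ are linearly independent
  in the quotient $\H^1(Y_0,\Omega)/k\cdot[\lambda]$.
\end{lemm}

\begin{proof}
  Otherwise there is a relation
  \begin{equation}\label{eq:relation}
    \theta_n+\sum_{1\leqslant i<n}c_i\theta_i+c\lambda=\delta\sigma
  \end{equation}
  with $1\leqslant n<h$ and coefficients in~$k$. Choose one with~$n$ as
  large as possible. Applying~$\gamma$ and using~\eqref{eq:chain}, we
  obtain
  \begin{equation}\label{eq:next}
    \theta_{n+1}+\sum_{1\leqslant i<n}c_i^p\theta_{i+1}+c^p\lambda
    =\delta\sigma'+\dd f,
  \end{equation}
  where~$\sigma'$ represents~$\gamma(\sigma)$ and~$f$ is a $1$-cochain of
  functions. By~\eqref{eq:delta}, the coboundary of this equation is
  $\dd(\delta f+\bar v_{n+1}a)=0$. Hence
  \[
    \delta f+\bar v_{n+1}a=g^p
  \]
  for a $2$-cochain~$g$ of functions. As $(\delta g)^p=0$ and~$Y_0$ is
  reduced, $g$ is a cocycle, so $g=ea+\delta g'$ with $e\in k$. Since
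  $a^p=\delta b$, it follows that
  \[
    \bar v_{n+1}a=\delta\bigl(e^pb+(g')^p-f\bigr).
  \]
  But~$a$ is not a coboundary. Therefore $\bar v_{n+1}=0$, which means
  that $n+1<h$. Moreover, $f-e^pb-(g')^p$ is a cocycle, and hence a
  coboundary~$\delta f'$ because $\H^1(Y_0,\O)=0$. With $\dd b=\theta_1$,
  this gives
  \[
    \dd f=e^p\theta_1+\delta(\dd f').
  \]
  Substitution into~\eqref{eq:next} yields a relation of the
  form~\eqref{eq:relation} with $n+1$ in place of~$n$, against the choice
  of~$n$.
\end{proof}

\begin{prop}\label{prop:independent}
  If~$Y_0$ has finite height~$h$, then $v_1,\dots,v_{h-1}$ are linearly
  independent in~$\m/\m^2$.
\end{prop}

\begin{proof}
  For $h=1$ there is nothing to show. For $h\geqslant2$, suppose that
  $\sum_{i=1}^{h-1}c_iv_i$ lies in~$\m^2$, with $c_i\in k$.
  By~\eqref{eq:kappa}, the class $\sum c_i[\theta_i]$ is in the kernel
  of~$\kappa$. By Lemma~\ref{lem:kernel} it is a multiple of~$[\lambda]$,
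  and by Lemma~\ref{lem:independent} all the~$c_i$ vanish.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Landweber exactness}

It remains to pass from the rings~$A$ to an arbitrary flat base. As
in~\cite{Szymik}, this is a matter of flat base change.

\subsection{The exact functor theorem}

Call a sequence of elements of a ring {\it regular} if each of them acts
injectively on the quotient by its predecessors. These quotients are
allowed to be zero, so that there is no condition beyond a unit. Flat
ring homomorphisms preserve regularity, and faithfully flat ones also
reflect it. Recall that a flat local homomorphism of local rings is
faithfully flat.

A formal group~$\Gamma$ over a local ring~$R$ is {\it Landweber exact}
if, for each prime~$p$, the sequence $(p,v_1,v_2,\dots)$ taken from its
$p$-series is regular. For each prime, this condition is independent of
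the co-ordinate. Landweber's theorem~\cite{Landweber}, in the form
recalled in~\cite[Section~5.1]{Szymik}, then says that
$\mathrm{MU}_*(-)\otimes_{\mathrm{MU}_*}R[u^{\pm1}]$ is a homology
theory, represented by an even periodic ring spectrum~$E$ with
$\pi_0E\cong R$ whose formal group~$\Gamma_E$ is isomorphic to~$\Gamma$.
(That formulation also asks that the ideals $(p,v_1,\dots,v_n)$
stabilise, as they do when~$R$ is noetherian.) Ring spectra are
understood up to homotopy.

\subsection{The statement}

The following is Theorem~1 of~\cite{Szymik}. As there, the maximal ideal
of a local $\ZZ_{(p)}$-algebra is required to contain~$p$. No assumption
is made on the residue field.

\begin{theo}\label{thm:main}
  Suppose that the prime~$p$ does not divide~$2d$, that~$R$ is a
  noetherian local $\ZZ_{(p)}$-algebra, and that~$X$ is a polarised K3
  surface of degree~$2d$ over~$R$ whose classifying map
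  $\Spec(R)\rightarrow\M_{2d}$ is flat. If the closed fibre of~$X$ has
  finite height, then~$\fBr_X$ is Landweber exact. Consequently it is
  the formal group of an even periodic ring spectrum~$E$ with
  $\pi_0E\cong R$.
\end{theo}

The spectrum~$E$, the surface~$X$ and the isomorphism
$\fBr_X\cong\Gamma_E$ constitute a {\it K3 spectrum} in the sense
of~\cite{Szymik}.

\subsection{The proof}

Only the prime~$p$ needs attention, since the others are units in~$R$.

The scheme $U\times_{\M_{2d}}\Spec(R)$ is \'etale and surjective
over~$\Spec(R)$, and it is flat over~$U$. Let~$R'$ be its local ring at a
point above the closed point of~$\Spec(R)$, and let~$S$ be the local ring
of~$U$ at the image of that point. This gives flat local homomorphisms
\[
  R\longrightarrow R'\longleftarrow S,
\]
and~$X$ becomes isomorphic over~$R'$ to the pullback of the universal
surface over~$S$. The closed fibres thus have the same finite height~$h$,
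and it suffices to show that the sequence $(p,v_1,v_2,\dots)$ of the
universal surface is regular in~$S$.

As~$U$ is smooth over~$\ZZ[1/2d]$, the element~$p$ is a nonzerodivisor
in~$S$. Let~$k$ be an algebraic closure of the residue field of~$S$, and
let~$A$ be the local ring of $U\otimes k$ at the resulting $k$-rational
point. The homomorphism $S/p\rightarrow A$ is flat and local, so it is
enough that $(v_1,v_2,\dots)$ be regular in~$A$. By
Proposition~\ref{prop:independent}, the elements $v_1,\dots,v_{h-1}$ are
part of a regular system of parameters of the regular local ring~$A$.
Hence they form a regular sequence, and the next element~$v_h$ is a unit.
This proves Theorem~\ref{thm:main}.\qed

\subsection{Examples}

Both the applications in~\cite{Szymik} and the geometric result on which
they were originally based can now be read off.

\begin{exam*}
  Take a scheme which is smooth over~$\M_{2d}$, and a point of it of
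  positive characteristic and finite height. The local ring at that
  point, its strict henselisation, and the completions of these are
  noetherian and flat over~$\M_{2d}$. Each of them is therefore~$\pi_0$
  of a K3 spectrum.
\end{exam*}

\begin{exam*}
  In the situation of Proposition~\ref{prop:independent}, the locus of
  height at least~$n$ in~$\Spec(A)$ is defined by $v_1,\dots,v_{n-1}$.
  For $n\leqslant h$ these have independent differentials. So the $n$-th
  height stratum of $\M_{2d}\otimes k$ is smooth of dimension~$20-n$ at
  each of its points of finite height, as was first shown
  in~\cite{GK:Stratification} and~\cite{Ogus}.
\end{exam*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
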